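\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\symp}{Symp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title{Linear stretching of Lagrangian cubes\\ in the components of fibered twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W^{2n}$ be a Liouville domain with a periodic Reeb flow, $H^1_c(W;\R)=0$ and torsion first Chern class. We show that every symplectomorphism other than the identity in the component of a power of the fibered twist stretches some Lagrangian cube at least linearly. Its $n$-dimensional slow volume growth is therefore at least $1$, and this is optimal. We assume neither the existence of an admissible Lagrangian nor the nonvanishing of any Floer homology. The same conclusion holds for every nontrivial compactly supported Hamiltonian diffeomorphism of a Liouville manifold with torsion first Chern class.
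\end{abstract}

\section{Introduction}

Let $(W^{2n},\lambda)$ be a connected Liouville domain with completion $\hW$. The complexity of $\phi\in\symp^c(\hW)$ on a polynomial scale is recorded by the \emph{slow volume growth}
$$
s_i(\phi)=\sup_\sigma\,\liminf_{m\to\infty}\frac{\log\vol(\phi^m(\sigma))}{\log m},
$$
where $\sigma$ runs over smoothly embedded $i$-dimensional cubes. We say that $\phi$ \emph{stretches linearly} if there are an embedded Lagrangian cube $\sigma$ and $c>0$ with $\vol(\phi^m(\sigma))\ge cm$ for all $m\ge1$. This implies $s_n(\phi)\ge1$.

Following Polterovich \cite{Pol}, Frauenfelder and Schlenk \cite{FS} proved $s_1(\phi)\ge 1$ for all $\phi\neq\id$ in the identity component. They also proved $s_n(\phi)\ge1$ in the components of twists on cotangent bundles of compact rank one symmetric spaces. When the Reeb flow on $\partial W$ is periodic, there is a \emph{fibered twist} $\tau\in\symp^c(\hW)$. Kim, Kwon and Lee \cite{KKL} showed that $s_n\ge1$ on the component of $\tau^k$, $k\neq0$, if $H^1_c(W;\R)=0$ and $W$ contains an admissible Lagrangian ball whose wrapped Floer homology grows linearly. This hypothesis has been checked for various real Lagrangians \cite{KKL,KK1}. Recently, Kim and Kwon \cite{KK2} bounded the growth of fixed point Floer homology by the $2n$-dimensional volume growth of the graph.

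In this paper we remove the Floer-theoretic hypothesis and allow all $k$.

\begin{theorem}\label{A}
Suppose that the Reeb flow on $\partial W$ is periodic, that $H^1_c(W;\R)=0$, and that $c_1(W)$ is torsion. Let $\phi\ne\id$ satisfy $[\phi]=[\tau^k]\in\pi_0(\symp^c(\hW))$ for some $k\in\Z$. Then $\phi$ stretches linearly. In particular $s_n(\phi)\ge1$.
\end{theorem}

The bound is attained by $\tau^k$ for $k\neq0$, see Section \ref{sec:ex}. Note that $[\tau]$ may be trivial, and that the symplectic cohomology $SH(W)$ may vanish. When $SH(W)\neq 0$, a weaker condition on $c_1$ suffices.

\begin{theorem}\label{B}
Suppose that the Reeb flow on $\partial W$ is periodic, that $H^1_c(W;\R)=0$, and that $c_1(W)$ vanishes on $\pi_2(W)$. If $SH(W;\F_p)\neq0$ for some prime $p$, then every $\phi$ with $[\phi]=[\tau^k]$, $k\neq0$, stretches linearly. In particular $[\tau]$ has infinite order.
\end{theorem}

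The vanishing of $c_1$ on $\pi_2$ is a standing assumption in \cite{KKL}, and wrapped Floer homology is a unital module over $SH$ \cite{Rit}. Hence Theorem \ref{B} contains both main theorems of \cite{KKL}. Uljarevi\'c \cite{Ul} obtained infinite order under the condition $\dim SH(W;\F_2)>\dim H^*(W;\F_2)$. In the identity component no periodic flow is needed.

\begin{theorem}\label{C}
Let $W$ be any Liouville domain with $c_1(W)$ torsion. Then every compactly supported Hamiltonian diffeomorphism $\phi\ne\id$ of $\hW$ stretches linearly.
\end{theorem}

To our knowledge this is new even for $\R^{2n}$, $n\ge2$. We do not know whether the conditions on $c_1$ can be dropped, or whether the conclusion holds in all components of $\symp^c(\hW)$.

Our main tool is a Lagrangian cube $\sigma$, constructed in an arbitrary Liouville domain, such that $\vol(\chi(\sigma))$ controls both the number and the position of the long bars in the Floer barcode of $\chi$ (Propositions \ref{count} and \ref{position}). The construction is local. It is related to the approximation of Lagrangians in cotangent bundles by cones of fibers \cite{ABC,GVZ}, and it uses the Crofton inequality as in \cite{CGG}.

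For fibered twists we then prove a dichotomy (Proposition \ref{dichotomy}): either the Floer cohomology of the iterates grows linearly, or it contains an invertible element. This uses a version of Seidel's class \cite{Sei97}, which was studied under positivity assumptions by Uebele \cite{Ue} and by Gathercole and Simeonov \cite{GS}. In the first case we count bars. In the second, the Smith theory of Shelukhin and Zhao \cite{SZ} yields a long bar of $\phi^p$ at action of order $p$ for every odd prime $p$, and the density of primes takes care of all iterates. Smith theory has been applied before to prime iterates in the recurrence problem for Hofer's metric; see \cite{Sh} and the discussion in \cite{AS}.

\section{Floer theory}

\subsection{Barcodes}
A \emph{filtered complex} is a finite dimensional cochain complex $C$ over a field, with a basis whose elements have real \emph{actions}, such that the differential does not decrease action. We put $V_a=H(C^{\ge a})$, and $H^J=H(C^{\ge a}/C^{\ge b})$ for a window $J=[a,b)$. For $s\ge0$ there are natural maps $T^s:V_a\to V_{a-s}$ and $T^s:H^J\to H^{J-s}$. The complex is a direct sum of pairs $dx=y$ and single cocycles, which give the finite and infinite \emph{bars}. Let $b_\eta$ be the number of bars longer than $\eta$, infinite bars included.

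\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The number $b_\eta$ does not increase on passing to submodules or quotients. If $V'\to V\to V''$ is exact, then $b_{\eta+\eta'}(V)\le b_\eta(V')+b_{\eta'}(V'')$. This follows because $b_\eta(V)$ is the minimal number of generators of $T^\eta V$; compare \cite{BP}.
\item\label{B2} If $T^\eta\neq0$ on $H^J$, then a bar longer than $\eta$ has an endpoint in $J$. Conversely, each endpoint of such a bar lies in a window $J$, of length arbitrarily close to $\eta$, on which $T^\eta\ne0$.
\end{enumerate}

\subsection{Floer complexes and their properties}
Our sign convention is $\iota_{X_G}d\lambda=-dG$. We write $\psi_G$ for the time-one map, $G*G'$ for the concatenation which runs $G$ first, and $\|G\|=\int\max|G_t|\,dt$. A map $\chi\in\symp^c(\hW)$ is \emph{exact} if $\lambda-\chi^*\lambda=dF_\chi$ with $F_\chi$ compactly supported. We write $\|F_\chi\|$ for the supremum norm. Since $F_{\psi\chi}=F_\chi+F_\psi\circ\chi$, we have $\|F_{\chi^j}\|\le |j|\,\|F_\chi\|$.

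Let $L,L'$ be exact Lagrangians with primitives $f,f'$. The complex $CF(L,L';G)$ is generated by the chords $\gamma$ of $G$ from $L$ to $L'$, with action
$$
\int\big(G-\lambda(\dot\gamma)\big)\,dt+f'(\gamma(1))-f(\gamma(0)).
$$
In $X=\hW\times\hW$, with $\lambda_X=\lambda\oplus(-\lambda)$, the graph $\Gamma_\chi=\{(x,\chi(x))\}$ is exact with primitive $F_\chi$. The fixed point complex $CF(\chi;G)$ is generated by the trajectories of $G$ from $\chi(x)$ to $x$. We write $CF(\chi)=CF(\chi;0)$, so that $CF(\chi;G)\cong CF(\psi_G\chi)$ for compactly supported $G$, and
$$
CF(\Gamma_\psi,\Gamma_\chi)\cong CF(\psi^{-1}\chi).
$$
For signs we use the relative spin structures given by the tangent bundle of the first factor. We refer to \cite{Sei08,Rit,Ul,KK2} for the constructions.

A Hamiltonian with small positive slope at infinity, vanishing on a large compact set, and a generic small perturbation are always inserted at the start of the time interval. Their effect on barcodes is arbitrarily small, and we omit them from the notation. We use the following standard properties.

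\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For $G\le G'$ there are filtered continuation maps, compatible with composition. The map from $G$ to $G+s$ is $T^s$. Hence changing $G$ by at most $\delta$ in norm moves bar endpoints by at most $\delta$, and creates or destroys only bars of length at most $2\delta$.
\item\label{P2} Bar endpoints lie in the closed nowhere dense set of actions of the unperturbed chords. So the barcode is constant along a deformation that does not change this set.
\item\label{P3} There are filtered unital products, compatible with continuation maps. For the exact Lagrangians below, $HF(L,L)\cong H^*(L)$ as rings, concentrated in action $0$.
\item\label{P4} If the closure of $J$ misses $0$, then $H^J(CF(\chi^{-1}))$ is dual to $H^{-J}(CF(\chi))$, compatibly with $T^s$.
\end{enumerate}

\subsection{Iterated cones}
Let $K_1,\dots,K_d\ge0$ be time-dependent Hamiltonians that vanish to infinite order on their zero sets; all our cut-off functions are chosen so that this holds. Consider $G^s=G+\sum s_iK_i$ for $s\in[0,1]^d$. Counting monotone continuation solutions over the faces of the parameter cube, as in \cite{Var}, makes $\bigoplus_{s\in\{0,1\}^d}CF(G^s)$ a filtered complex
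$$
\partial_{K_1}\cdots\partial_{K_d}CF(G).
$$
In each direction it is the cone of a continuation map, and \ref{P1} holds for it. A trajectory of a corner $G^s$ is called \emph{active} if no $K_i$ vanishes identically along it.

\begin{Lem}\label{active}
The number of bar endpoints of the iterated cone at action $a$ is at most the number of active chords of action $a$. In particular, $H^J=0$ if no active chord has action in $J$.
\end{Lem}
\begin{proof}
The number of endpoints at $a$ is the dimension of the cohomology of the graded piece of action $a$. Its differential counts solutions of zero topological energy. These are constant at a chord along which the $K_i$ belonging to the face vanish. So the graded piece splits according to the underlying path. If $K_i$ vanishes along a path, the path is a chord at a corner exactly when it is a chord at the adjacent corner in direction $i$, and the constant solution is regular. The corresponding summand is then the cone of an isomorphism.
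\end{proof}

\section{Lagrangian cubes and long bars}

In this section $W$ is an arbitrary Liouville domain, and $\chi$ denotes an exact symplectomorphism supported in the interior of $W$. No constant depends on $\chi$ or on the coefficient field.

\subsection{Construction of the cube}
We first need a standard fact about Hofer's norm; compare \cite{Us}.

\begin{Lem}\label{discs}
Let $D$ be a finite disjoint union of compact Lagrangian discs in a connected symplectic manifold, and let $O\neq\emptyset$ be open. Then $D$ can be moved into $O$ by a compactly supported Hamiltonian of arbitrarily small norm. Moreover, $D$ lies in an embedded Lagrangian cube.
\end{Lem}
\begin{proof}
The centers can be moved into $O$ by a Hamiltonian that vanishes at the moving points. Cutting it off near these points makes its norm small. This isotopy takes a neighborhood of the centers into $O$. Beforehand, contract the discs into that neighborhood by cotangent lifts of vector fields on slightly larger discs. These Hamiltonians vanish on the larger discs, so they too become small after a cut-off.

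For the last claim, fix a Lagrangian cube $\sigma_0$. A Hamiltonian isotopy takes the germs of the discs at their centers into $\sigma_0$. After contracting as above we obtain $g(D)\subset\sigma_0$, and $g^{-1}(\sigma_0)$ is the required cube.
\end{proof}

Choose a partition of unity $\beta_1,\dots,\beta_N$ on $\hW$ such that $\beta_N$ vanishes near $W$ and the other $\beta_i$ have small compact supports. For a small $h>0$ put
$$
K_i=h\beta_i,\qquad H_i=-h+K_1+\dots+K_i ,
$$
so that $-h=H_0\le\dots\le H_N=0$. For $i<N$, let $U_i$ be a small open set containing all trajectories of $H_{i-1}$ and $H_i$ that meet $\supp K_i$. We take the supports and $h$ so small that the following holds for some $b>0$. Whenever $U_i\cap U_j\ne\emptyset$, the union $U_i\cup U_j$ lies in the subset $B=\{|q|,|p|<b\}$ of a Darboux chart containing $\{|q|,|p|\le5nb\}$.

A \emph{square} is a two-parameter family of Hamiltonians
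\begin{equation}\label{square}
(H_{i-1}+sK_i)*\Phi_{ij}*(H_{j-1}+s'K_j)*Q_{ij},\qquad s,s'\in[0,1].
\end{equation}

\begin{Lem}\label{barrier}
For every $\delta>0$ there are a Lagrangian cube $\sigma$, a finite set $\cD$ of compact Lagrangian discs, and compactly supported Hamiltonians $Q_{ij}$ and $\Phi_{ij}=\Phi^\nu_{ij}$, defined for large $\nu$, with the following properties. The Hamiltonians have norm less than $\delta$ and are $C^1$-bounded uniformly in $\nu$. Each square is of one of two types.
\begin{enumerate}[label=(\Roman*)]
\item At each corner, the pairs (initial point, end point) of active trajectories lie in finitely many compact pieces of the graph of the time-one map. As $\nu\to\infty$ these pieces converge in $C^1$ to products $D'\times D$ with $D,D'\in\cD$, where $D\subset\sigma$ or $D\cap W=\emptyset$.
\item We have $\Phi_{ij}=Q_{ij}=0$, and all active trajectories lie outside $W$.
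\end{enumerate}
\end{Lem}
\begin{proof}
If $i=N$ or $j=N$, then (II) holds because $h$ is small. If $U_i\cap U_j=\emptyset$, there are no active trajectories when $\Phi_{ij}=0$, so (II) holds again.

Otherwise we work in the chart above. Let $g_\nu:\R\to\R$ be a $2\ell$-periodic smoothed sawtooth with $|g_\nu|\le3b\ell$ and $|g_\nu'|\le3b$. We require that $|g'_\nu|\le 2b$ only near the points $\ell a$, $a\in\Z$, and that $g_\nu'(q)=(-1)^a\nu(q-\ell a)$ wherever $|g'_\nu|\le 2b$. Let $\Phi_{ij}^\nu$ be $\sum_lg_\nu(q_l)$, cut off outside $\{|q|,|p|\le4nb\}$. Its norm is less than $\delta$ if $\ell$ is small.

An active trajectory enters and leaves the block $\Phi_{ij}$ in $B$, say at $(q,p)$ and $(q,p')$. Since $p_l'=p_l-g_\nu'(q_l)$, we get
$$
q_l=\ell a_l+(-1)^{a_l}(p_l-p_l')/\nu
$$
for some $a\in\Z^n$ with $|\ell a|\le2b$. For $|p|,|p'|\le b$ these equations define pieces of the graph that converge to $E_a\times E_a$, where $E_a=\{q=\ell a,\ |p|\le b\}$. Put $E=\bigsqcup E_a$. In the limit, the trajectories thus reach the last block in $L_0=\psi_{H_{j-1}}(E)$ or in $L_1=\psi_{H_j}(E)$.

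We choose the $Q_{ij}$ one pair at a time, and build up a disjoint union of discs $D_{\rm old}$, initially empty. By Lemma \ref{discs}, some $g_1$ of small norm moves $L_0$ off $W\cup D_{\rm old}$. By the same lemma in $\hW\setminus g_1(L_0)$, some $g_2$ of small norm moves $D_{\rm old}$ off $g_1(L_1)$. Let $Q_{ij}$ generate $g_2^{-1}g_1$. This map takes $L_0$ outside $W$ and takes $L_1$ off $D_{\rm old}$. We add the image of $L_1$ to $D_{\rm old}$. At the end, Lemma \ref{discs} gives a Lagrangian cube $\sigma\supset D_{\rm old}$.
\end{proof}

We will insert squares into Floer complexes on $\hW$ and on a larger manifold. A \emph{lift} is a linear, order-preserving assignment $G\mapsto\widetilde G$ of Hamiltonians with $\|\widetilde G\|\le2\|G\|$ and $\widetilde 1\ge\frac12$. Given a Floer complex or an iterated cone $C$, let $\square_{ij}C$ be the iterated cone obtained by appending the lift of \eqref{square} to its Hamiltonians.

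\begin{Lem}\label{local}
Let $0<\eta<h/2$ and $\delta=\eta/(40N^2)$. Then
$$
b_\eta(C)\le\sum_{i,j}b_{\eta/2N^2}(\square_{ij}C).
$$
This remains true if in each term one further lifted Hamiltonian $\widetilde U$ with $\|U\|<\delta$ is inserted.
\end{Lem}
\begin{proof}
Let $V^i$ be the persistence module of $C$ with $\widetilde H_i$ appended, so that $V^N=V(C)$. Since $\widetilde H_0\le-h/2$, the cokernel of $V^0\to V^N$ surjects onto $V^N/T^{h/2}V^N$. This quotient has $b_\eta(C)$ bars longer than $\eta$. The cokernel is also an iterated extension of quotients of the cokernels of $V^{i-1}\to V^i$, and these embed in the modules of the cones $\partial_{\widetilde K_i}$. By \ref{B1},
$$
b_\eta(C)\le\sum_ib_{\eta/N}(\partial_{\widetilde K_i}C).
$$
Apply this inequality again to each term, in a later time block. Finally insert $\Phi_{ij}$, $Q_{ij}$ and $U$. By \ref{P1} this changes lengths by at most $12\delta<\eta/2N^2$.
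\end{proof}

\subsection{The number of long bars}
We recall the Crofton inequality \cite[Lemma 5.3]{CGG}. Fix a large compact set, a finite set of compact $n$-discs $D'$ in it, and $\delta>0$. There is a smooth family $u_w$, with $w$ in a closed finite dimensional ball, generated by compactly supported Hamiltonians of norm less than $\delta$, such that $w\mapsto u_w(x)$ is a submersion for all $x$ in the set. For every compact $n$-dimensional submanifold $P$ in the set, $P$ and $u_w(D')$ are transverse for almost every $w$, and
\begin{equation}\label{crofton}
\int\#\big(P\cap u_w(D')\big)\,dw\le C\vol(P).
\end{equation}

\begin{Prop}\label{count}
For every $\epsilon>0$ there are a Lagrangian cube $\sigma$ and $C>0$ such that, for all $\chi$,
$$
\dim HF(\chi)\le b_\epsilon(CF(\chi))\le C\big(1+\vol(\chi(\sigma))\big).
$$
\end{Prop}
\begin{proof}
We may assume $\epsilon<h/2$. Apply Lemma \ref{local} with the identity lift. By Lemma \ref{active}, it suffices to count the active chords of each square.

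In type (II) they lie where $\chi=\id$. We fix a perturbation that makes them nondegenerate, and their number is then independent of $\chi$.

In type (I) we insert $u_w^{-1}$ before the square. By \eqref{crofton} we can choose $w$ such that all the intersections $\chi(D)\cap u_w(D')$ are transverse and have at most $C\sum_D\vol(\chi(D))$ points in total. The sum runs over the discs $D$ in (I), so it is at most $C(1+\vol(\chi(\sigma)))$. Active chords are intersections of the pieces in (I) with $\{(u_w^{-1}\chi(x),x)\}$. For large $\nu$ they are therefore nondegenerate and satisfy the same bound.
\end{proof}

\subsection{The position of long bars}

\begin{Prop}\label{position}
For every $\epsilon>0$ there are a Lagrangian cube $\sigma$ and $C>0$ with the following property. Let $\psi\in\symp^c(\hW)$ be exact, and let $c$ be an endpoint of a bar of $CF(\psi^{-1}\chi)$ longer than $\epsilon$. Then
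$$
|c|\le\|F_\psi\|+C\big(1+\vol(\chi(\sigma))\big).
$$
\end{Prop}

The idea is that $\chi(\sigma)$ has a definite amount of volume near every level of $F_\chi$ between $0$ and $c$. We may assume that $\epsilon$ is small, and we put $\eta=\epsilon/4$. Apply Lemmas \ref{barrier} and \ref{local} to $(\hW,\lambda)$ and $\eta$. This gives the \emph{source squares} and the cube $\sigma$. Apply them again to $(\hW,-\lambda)$ and $\eta/2N^2$. This gives the \emph{target squares} and a finite set of discs, whose union we call $P'$. Let $u_w$ be a Crofton family for these discs, with the value of $\delta$ from the second application.

\begin{Lem}\label{gap}
There is $R>0$ with the following property. Suppose that $|t|>R$ and that, for some $w$,
\begin{equation}\label{neck}
\text{no $x\in\sigma$ satisfies both $|F_\chi(x)-t|\le R$ and $\chi(x)\in u_w(P')$.}
\end{equation}
Then there is a sign $\pm$ such that, for every exact $\psi$, no bar of $CF(\psi^{-1}\chi)$ longer than $\epsilon$ has an endpoint $c$ with $\pm(c-t)>\|F_\psi\|+R$.
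\end{Lem}
\begin{proof}
We first turn $F=F_\chi$ into a coordinate, by a Lagrangian suspension. Let $(\theta,z)$ be coordinates on $T^*S^1$, where $S^1=\R/\Z$. Choose $\rho:S^1\to[\frac12,2]$ with $\rho(\theta)=1+\theta$ on $I=[-\frac14,\frac14]$. Give $X\times T^*S^1$ the Liouville form $\Lambda=\rho(\theta)\lambda_X+z\,d\theta$, and consider
$$
\cS=\{(x,\chi(x),\theta,\rho'(\theta)F(x))\},\qquad \cT=\Gamma_\psi\times\{\theta=0\}.
$$
These are exact Lagrangians with primitives $\rho F$ and $F_\psi$. Over $I$ we have $z=F(x)$ on $\cS$.

A Hamiltonian $G$ on either factor of $X$ has the lift $\widetilde G=\rho(\theta)G$. Its flow fixes $\theta$, moves that factor by the flow of $G$, and satisfies $\dot z=\rho'\cdot(\lambda_X(X_G)-G)$. A function of $(\theta,z)$ has its usual flow on $T^*S^1$ and moves $X$ along the Liouville field, so $\Lambda(\dot\gamma)=z\dot\theta$ along its trajectories.

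The Liouville flow of $X$ for time $\log\rho(\theta)$ identifies $\Lambda$ with the product form $\lambda_X+z\,d\theta$. In these product coordinates $\cS=\Gamma_{\id}\times S^1$ outside a compact set. We cut off all Hamiltonians at large $|z|$, beyond the reach of every chord, by interpolating to their constant value at infinity in $\hW$, or to $0$ for the functions $\kappa,\kappa_\pm$ below. All data are then split at infinity in each factor, and the maximum principle applies.

Choose $\kappa:S^1\to[-1,0]$ supported in $I$, equal to $-1$ near $0$, with no critical values other than $0$ and $-1$. Choose $\beta:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put
$$
\kappa_\pm=\kappa(\theta)\,\beta(\pm(z-t)),\qquad\kappa_0=\kappa_++\kappa_- .
$$
Then $\kappa_0-\kappa\ge0$ is supported in $I\times[t-1,t+1]$.

Deform $\rho$ linearly to the constant $1$. The actions of the chords of $CF(\cT,\cS)$ do not change. Neither do those of $CF(\cS,\cS;\kappa)$, which are $0$ and $-1$. By \ref{P2} and the K\"unneth formula, $CF(\cT,\cS)$ has the barcode of $CF(\psi^{-1}\chi)$, and $CF(\cS,\cS;\kappa)$ has no finite bars.

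\smallskip\noindent\emph{Step 1. The cone $\partial_{\kappa_0-\kappa}CF(\cS,\cS;\kappa)$ has no bars longer than $\eta$.}

Apply Lemma \ref{local} with the source squares on the first factor of $X$, and then with the target squares on the second. After each target square of type (I), insert $u_w$ on the second factor. By Lemma \ref{active}, it suffices to show that the resulting fivefold cones have no active chords for large $\nu$.

An active chord meets $I\times[t-1,t+1]$ in its first block. Afterwards $\theta$ stays in $I$, and $z$ changes by a bounded amount. The bound is independent of $\chi$, $t$, $w$ and $\nu$, by the $C^1$-bounds in Lemma \ref{barrier}. So for large $R$, the end point $(x,\chi(x),\theta,F(x))$ of the chord satisfies $|F(x)-t|\le R$. Then $F(x)\neq0$, so $x$ and $\chi(x)$ lie in $W$, and both squares are of type (I). If such chords existed for $\nu\to\infty$, a limit of their end points would contradict \eqref{neck}.

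\smallskip\noindent\emph{Step 2. For one of the signs, the unit is the image of a class $v\in V_{-3\eta}(CF(\cS,\cS;\kappa_\pm))$.}

Abbreviate $V_a(G)=V_a(CF(\cS,\cS;G))$. The map $V_a(\kappa)\to V_a(\kappa_0)$ is an isomorphism for $a=-\infty$, and $V(\kappa)$ has no finite bars. By Step 1, every element of $V(\kappa_0)$ that vanishes at $a=-\infty$ is therefore killed by $T^{2\eta}$.

The supports of $\kappa_+$ and $\kappa_-$ are disjoint and invariant under both flows. So the cone $\partial_{-\kappa_+}\partial_{-\kappa_-}CF(\cS,\cS;\kappa_0)$ has no active chords, and Lemma \ref{active} gives an exact Mayer--Vietoris sequence
$$
V_a(\kappa_+)\oplus V_a(\kappa_-)\longrightarrow V_a(0)\longrightarrow V_a(\kappa_0).
$$
The first map is onto for $a=-\infty$. Hence the image of $1\in V_{-\eta}(0)$ under the second map is killed by $T^{2\eta}$. Thus $1=v_++v_-$ in $V_{-3\eta}(0)=H^*(\cS)$, where $v_\pm$ comes from $V_{-3\eta}(\kappa_\pm)$. Since $\cS$ is connected, one of the $v_\pm$ is invertible. Multiplying by its inverse proves the claim.

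\smallskip\noindent\emph{Step 3. Conclusion.}

Suppose the sign is $+$; the other case is symmetric. Now write $H^J(G)$ for the window groups of $CF(\cT,\cS;G)$. Multiplication by $v$, as in \cite{KS}, shows that $T^\epsilon:H^J(0)\to H^{J-\epsilon}(0)$ factors through the continuation map from $H^{J-\epsilon}(\kappa_+)$.

Consider the cone of the continuation map from the constant $-1$ to $\kappa_+$. An active chord starts at $\theta=0$ with $z<t+1$. If it is constant, its action is at most $F(x)-F_\psi(x)\le t+1+\|F_\psi\|$. Otherwise it starts with $|z-t|\le1$, keeps $z=t+O(1)$, and ends at some $\theta_1\in I$. Its action is then
$$
-t\theta_1+(1+\theta_1)t-F_\psi+O(1)\le t+\|F_\psi\|+O(1).
$$
By Lemma \ref{active}, $H^{J-\epsilon}(-1)\to H^{J-\epsilon}(\kappa_+)$ is an isomorphism when $J$ lies above $t+\|F_\psi\|+O(1)$. For such $J$, the map $T^\epsilon$ factors through $H^{J-\epsilon}(-1)\to H^{J-\epsilon}(0)$. The latter is $T^1$, which vanishes on windows of length at most $1$. The lemma follows from \ref{B2}, after increasing $R$.
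\end{proof}

\begin{proof}[Proof of Proposition \ref{position}]
We first produce a long bar near action $0$. Let $K\le0$ be $C^2$-small and supported in a ball outside $W$. We take it with a single nondegenerate minimum of value $-h_1$, and no other nonzero critical value. By Lemma \ref{active}, $\partial_{-K}CF(\chi;K)$ has exactly one bar endpoint at $-h_1$, and all others at $0$. By \ref{B2} and the exact triangle, $CF(\chi)$ or $CF(\psi_K\chi)$ has a bar longer than $h_1/3$ with an endpoint in $[-1,1]$. We may assume $\epsilon<h_1/3$ and $\|F_{\psi_K}\|\le1$.

Let $t$ have the sign of $c$ and satisfy $R+2<|t|<|c|-\|F_\psi\|-R$. The bar just found and the given bar exclude both signs in Lemma \ref{gap}. Hence \eqref{neck} fails for every $w$. Taking values of $t$ at mutual distance $3R$, we obtain
$$
\#\big(\chi(\sigma)\cap u_w(P')\big)\ge\frac{|c|-\|F_\psi\|-2R-2}{3R}-1
$$
for all $w$. Now apply \eqref{crofton}.
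\end{proof}

\section{Fibered twists}

\subsection{Definition}
Suppose that $\Sigma=\partial W$ is connected and that its Reeb flow has minimal common period $1$. Let $r$ be the cylindrical coordinate. Choose a Hamiltonian that is constant away from a collar of $\Sigma$, a convex function of $r$ on the collar, and equal to $r$ for $r\ge1$. Its time-one map is the \emph{fibered twist} $\tau$.

We call $a\in\R$ a \emph{period} if the time-$a$ Reeb map has a fixed point. The periods lie in $\frac1q\Z$ for some $q$. For other $a$, let $HF_a$ be the Floer cohomology of a Hamiltonian of slope $a$. We write $a^\pm$ for slopes slightly above and below $a$, and $e$ for the continuation maps, whose direct limit is $SH(W)$. If $\phi$ is Hamiltonian isotopic to $\tau^k$, it is generated by a Hamiltonian equal to $kr$ at infinity, and $HF(\phi)\cong HF_{k^+}$ compatibly with products \cite{Ul}.

For each period $a$ there is an exact triangle
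$$
HF_{a^-}\longrightarrow HF_{a^+}\longrightarrow HF^{\rm loc}_a\longrightarrow HF_{a^-},
$$
whose third term is the local cohomology of the Morse--Bott family of period $a$. For integer $a$ it equals $H^*(\Sigma)$. Moreover $HF_{0^+}=H^*(W)$, $HF_{0^-}=H^*_c(\hW)$, and $HF_{-a}$ is dual to $HF_a$.

\begin{Prop}\label{dichotomy}
Suppose that $c_1(W)$ vanishes on $\pi_2(W)$. Then there is $l\ge1$ such that one of the following holds.
\begin{enumerate}[label=(\arabic*)]
\item For some prime $p$ and some $C$, we have $\dim HF(\tau^{lm};\F_p)\ge|m|-C$ for all $m\in\Z$.
\item For every prime $p$, we have $SH(W;\F_p)=0$, and there are $\xi\in HF(\tau^l;\F_p)$ and $\zeta\in HF(\tau^{-l};\F_p)$ with $\xi\zeta=1$.
\end{enumerate}
\end{Prop}

By duality it suffices to prove the estimate in (1) for $m>0$.

\subsection{Seidel classes}
A \emph{Seidel class of level} $l\in\Z_{>0}$ is an element $s\in HF_{l^+}$ that maps to $1\in H^0(\Sigma)\subset HF^{\rm loc}_l$.

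\begin{Lem}\label{seidel}
Let $s$ be a Seidel class of level $l$.
\begin{enumerate}[label=(\alph*)]
\item Let $a<a'$, $x\in HF_{a'}$ and $y\in HF_{a+l}$ satisfy $sx=e(y)$. Then there is $w\in HF_a$ with $e(w)=x$ and $sw=y$.
\item If $SH(W)\ne0$, then $\dim HF_{(lm)^+}\ge m+1$ for all $m\ge0$.
\item If $SH(W)=0$, then $s\zeta=1$ for some $\zeta\in HF_{(-l)^+}$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) If the claim holds for $(a,a')$ and $(a',a'')$, it holds for $(a,a'')$. So assume that $(a,a')$ contains a single period $a_0$. Let $\delta$ be small and $r_0$ large. Take commuting Hamiltonians $H$ and $K$ that equal $ar$ and $(l-\delta)r$ for $1\le r\le r_0-1$, and are convex functions of $r$ beyond. We require that they have slopes $a'$ and $l+\delta$ for $r\ge r_0+1$, and are strictly convex at $r_0$ with $H'(r_0)=a_0$ and $K'(r_0)=l$.

Each of $H$, $K$ and $H+K$ has orbits in $W$, with action $O(1)$, and one family on $\{r=r_0\}$. The actions of these families are $(a-a_0)r_0+O(1)$, $-\delta r_0+O(1)$, and exactly the sum of these two. So in each complex the orbits in $W$ span a subcomplex, whose quotient is the local complex.

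Multiplication by a cocycle representing $s$ is a chain map $CF(H)\to CF(H+K)$. For action reasons it preserves the subcomplexes. It induces multiplication by $s$ on them, by compatibility with the continuation map from slope $a$. On the quotients it counts pairs of pants with all three ends at $\{r=r_0\}$. Their energy tends to zero with the perturbation, so by Gromov compactness they stay near this hypersurface. The induced map is thus the local product with $1\in H^0(\Sigma)$,
\begin{equation}\label{localprod}
HF^{\rm loc}_{a_0}\longrightarrow HF^{\rm loc}_{a_0+l}.
\end{equation}
Near the hypersurface, $lr$ generates a loop. Changing variables by this loop, as in \cite{Sei97}, replaces $K$ by $K-lr$ and identifies \eqref{localprod} with the same map for $l=0$. For $l=0$ we can run the above argument with the unit in place of $s$, and the five lemma shows that the map is an isomorphism. So multiplication by $s$ is a map of exact triangles that is an isomorphism on the local terms. A diagram chase gives (a).

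(b) We claim that $e(s^j)\in HF_{(lm)^+}$, $0\le j\le m$, are linearly independent. Otherwise some $e(s^j)$ comes from $HF_{(lj-l)^+}$. Applying (a) $j$ times shows that $e(1)$ comes from $HF_{(-l)^+}$, and hence from $H^*_c(\hW)$. The image of $H_c^*(\hW)$ in $H^*(W)$ is nilpotent. So the unit of $SH(W)$ is nilpotent, a contradiction.

(c) We have $e(1)=0$ at some large slope. Apply (a) with $a=(-l)^+$, $x=0$ and $y=1$.
\end{proof}

\subsection{Proof of Proposition \ref{dichotomy}}
Let $\gamma$ be a Reeb orbit of period $1$. It is central in $\pi_1(\Sigma)$, and the $q$-fold iterate of an orbit of period $a$ is homotopic in $\Sigma$ to $\gamma^{qa}$.

\smallskip\noindent\emph{Case 1. $\gamma$ has infinite order in $\pi_1(W)$.}

Then no Reeb orbit is contractible. Use a Hamiltonian that is small on $W$, linear with small slope near $r=1$, and convex in $r$ beyond. Take the almost complex structure of contact type near $r=1$. Consider a Floer cylinder between orbits of periods $a$ and $a'$, and lift it to the cover of $\hW$ determined by its input loop.

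Both ends lie in the same component of the preimage of $\{r\ge1\}$. Otherwise, apply Stokes' theorem as in \cite[Lemma 2.2]{CO} to the part of the cylinder in the component containing the output. Its energy is at most the action of the output minus the value at $r=0$ of the tangent line to the Hamiltonian at $r=1$. This is negative by convexity, which is impossible.

Hence the two orbits are conjugate in $\pi_1(W)$ by a path in $\Sigma$. Therefore $\gamma^{qa}=\gamma^{qa'}$, and $a=a'$. So each family of positive integer period contributes $H^*(\Sigma;\F_2)$ to the cohomology, and (1) holds.

\smallskip
From now on $\gamma$ has finite order. Replacing $\tau$ by a power and rescaling, we may assume that $1$ is the smallest common period for which $\gamma$ is contractible. We restrict to contractible orbits, which are $\Z$-graded with the unit in degree $0$.

Along a contractible orbit of period $a>0$, the linearized flow of $ar$ is unitary for a Reeb-invariant complex structure. In the capping trivialization it has rotation angles $2\pi\vartheta_1,\dots,2\pi\vartheta_n$ with $2\sum\vartheta_i=a\mu$, where $\mu\in2\Z$ is the mean index of $\gamma$. By the Morse--Bott index formula (see \cite{KvK,GS}), the local cohomology of its family lies in degrees between
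\begin{equation}\label{degrees}
-2\sum\lfloor\vartheta_i\rfloor=-a\mu+2\sum\{\vartheta_i\}\qquad\text{and}\qquad-a\mu+2n .
\end{equation}
The class $1\in HF^{\rm loc}_1$ has degree $-\mu$. The obstruction to lifting it to a Seidel class lies in $HF_{1^-}$, in degree $1-\mu$.

\smallskip\noindent\emph{Case 2. $\mu>0$.}

For $0<a<1$ the lower bound in \eqref{degrees} is even and larger than $-\mu$. So $HF_{1^-}$ lies in degrees at least $2-\mu$, and a Seidel class of level $1$ exists over every field. Lemma \ref{seidel} gives (1) or (2).

\smallskip\noindent\emph{Case 3. $\mu\le0$.}

All degrees are nonnegative, so the unit survives and $SH(W;\F_2)\ne0$. By Lemma \ref{seidel}, it suffices to find a Seidel class of some level over $\F_2$.

Take a Hamiltonian $H$ that is small on $W$ and turns sharply to a large slope at $r=1$. Call the period of an orbit its \emph{level}; constant orbits have level $0$. The action is close to minus the level. Hence the product $CF(H)\otimes CF(H)\to CF(2H)$, and a homotopy $\cup_1$ between it and its opposite, are subadditive in the level.

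Let $s$ be a cochain of integer level $l$ with leading term $1\in H^0(\Sigma)$, and suppose that $y=ds$ has level at most $a<l$. Put
$$
s'=s\cdot s+y\cup_1s,\qquad\text{so that}\qquad ds'=y\cup_1y .
$$
Then $s'$ has level $2l$, and its leading term is $1$ because \eqref{localprod} is an isomorphism. Also $ds'$ has level at most $2a$. Starting with $l=1$ and iterating finitely often, we obtain cochains $s_j$ of level $2^j$ and degree $2^j|\mu|$, such that $ds_j$ has level at most $2^ja$, where $a<1$.

Suppose $\mu<0$. By \eqref{degrees}, the cohomology at levels up to $2^ja$ lies in degrees at most $2^ja|\mu|+2n$. For large $j$ this is less than the degree of $ds_j$. So $s_j$ can be corrected by lower terms to a Seidel class.

Suppose $\mu=0$. By our choice of the period, the contractible families with period in $(0,1)$ are proper submanifolds of $\Sigma$. So some $\vartheta_i$ is not an integer, and by \eqref{degrees} they contribute only in degrees at least $2$. We may therefore start with $a=0$. Then each $ds_j$ defines a class in the finite group $H^1(W;\F_2)$, and two of these classes coincide, say for $i<j$. Adding a cochain of level $0$ to $s_j+s_i$ gives a Seidel class of level $2^j$. \qed

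\section{Proof of main theorems}

We enlarge $W$ inside $\hW$ so that its interior contains the support of $\phi$. The condition $H_c^1(W;\R)=0$ implies that $\partial W$ is connected, and that the components of $\symp^c(\hW)$ are Hamiltonian isotopy classes. If a positive power of $\phi$ stretches linearly, then so does $\phi$, since one application of $\phi$ changes volumes by a bounded factor.

\subsection{Theorem \ref{B}}
Alternative (2) of Proposition \ref{dichotomy} is excluded by assumption. Hence $\dim HF(\phi^{lm})\ge m-C$ over some field. By Proposition \ref{count}, $\phi^l$ stretches linearly, and so does $\phi$. The identity does not stretch linearly, so $[\tau^k]\neq[\id]$ for $k\neq0$. \qed

\subsection{Theorems \ref{A} and \ref{C}}
We use the following theorem of Shelukhin and Zhao \cite[Theorem 1]{SZ}. Let $p$ be an odd prime, and let $\phi$ be an exact automorphism of a Liouville domain, perturbed so that $\phi^p$ is nondegenerate. The Tate complex is
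$$
CF(\phi^p;\F_p)\otimes\F_p((u))\langle\vartheta\rangle,\qquad |u|=2,\quad|\vartheta|=1 .
$$
Its differential preserves the action filtration. It is the Floer differential plus terms that raise the degree in $(u,\vartheta)$. For a generic, possibly infinite, window $J$, its cohomology $\widehat H^{pJ}$ satisfies
\begin{equation}\label{smith}
\dim_{\F_p((u))}\widehat H^{pJ}=2\dim_{\F_p}H^J(CF(\phi)).
\end{equation}

\begin{Lem}\label{primes}
Let $c_1(W)$ be torsion. Let $\phi\ne\id$ be compactly supported and generated by a Hamiltonian that is linear at infinity. Suppose that over every $\F_p$ there are $\xi\in HF(\phi)$ and $\zeta\in HF(\phi^{-1})$ with $\xi\zeta=1$. Then there are $\epsilon,c_0>0$ such that, for every odd prime $p$, the complex $CF(\phi^p;\F_p)$ has a bar longer than $\epsilon$ with an endpoint of absolute value at least $c_0p$.
\end{Lem}
\begin{proof}
We start with the displacement argument of \cite{Sch}. Choose a ball displaced by $\phi$, and a $C^2$-small $K\le0$ supported in it, with minimum $-h_1<0$. For a nonzero class, let $c(\cdot\,;G)$ be the largest action at which it is represented. This is the endpoint of an infinite bar. The fixed points of $\psi_{sK}\phi$ and their actions do not depend on $s$, so $c(\xi;K)=c(\xi;0)$. By \ref{P3},
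$$
c(\xi;0)+c(\zeta;0)\le c(1;K)=-h_1 .
$$
So one of $\phi^{\pm1}$ has an infinite bar with endpoint at most $-h_1/2$. By \ref{P4} and \ref{B2}, it is enough to treat the case of $\phi$.

Choose generic $\alpha'$ and $\alpha$ close to $-h_1/3$ and $-h_1/4$. The map $H^{(-\infty,\alpha)}\to H^{(-\infty,\alpha')}$ for $\phi$ is nonzero. By the exact triangle, twice its rank equals
$$
\dim H^{(-\infty,\alpha)}+\dim H^{(-\infty,\alpha')}-\dim H^{[\alpha',\alpha)}.
$$
The same formula holds in Tate cohomology. So \eqref{smith} shows that
\begin{equation}\label{tate}
\widehat H^{(-\infty,p\alpha)}\longrightarrow\widehat H^{(-\infty,p\alpha')}\quad\text{is nonzero.}
\end{equation}

A trivialization of a power of the canonical bundle gives a rational grading, in which the Floer and Tate differentials have degree $1$. The linearized flow is bounded on the compact set containing the orbits. Hence all generators of $CF(\phi^p)$ have degree in $[-Mp,Mp]$, with $M\ge1$ independent of $p$.

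Suppose that no bar of $\phi^p$ longer than $\epsilon$ has an endpoint below $p\alpha$. By \ref{B2}, the maps $H^{(-\infty,a)}\to H^{(-\infty,a-\epsilon)}$ for $\phi^p$ vanish for all $a\le p\alpha$. Filter the Tate complex by the degree in $(u,\vartheta)$. The graded pieces are copies of the Floer complex, so each corresponding map on Tate cohomology raises this filtration by at least one. In a fixed total degree, the filtration has at most $2Mp+1$ steps. Thus a composition of $2Mp+1$ such maps vanishes, where we take $M$ to be an integer. For $\epsilon=h_1/(100M)$ this contradicts \eqref{tate}. We can take $c_0=h_1/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Lemma \ref{primes} applies with $\xi=\zeta=1$. Choose $\delta>0$ with $\delta\|F_\phi\|\le c_0/2$. By the prime number theorem, for every large $m$ there is a prime $p$ with $m\le p\le(1+\delta)m$. Put $\chi=\phi^m$ and $\psi=\phi^{m-p}$. Then $\psi^{-1}\chi=\phi^p$ and $\|F_\psi\|\le c_0m/2$. Proposition \ref{position}, over $\F_p$, gives
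$$
c_0m\le\tfrac12c_0m+C\big(1+\vol(\phi^m(\sigma))\big).
$$
The cube $\sigma$ and the constant $C$ depend on $\epsilon$ but not on $p$ or $m$. Hence $\phi$ stretches linearly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $k=0$ this is Theorem \ref{C}. Let $k\ne0$. In alternative (1) of Proposition \ref{dichotomy}, we conclude as for Theorem \ref{B}.

In alternative (2), note that $\phi^l\ne\id$. Indeed, a diffeomorphism of finite order preserves a metric, so it is the identity if it fixes an open set pointwise. The classes $\xi^{|k|}$ and $\zeta^{|k|}$ show that Lemma \ref{primes} applies to $\phi^l$. The proof of Theorem \ref{C} then shows that $\phi^l$ stretches linearly, and hence so does $\phi$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Sharpness}
On the collar, $\tau^m(r,x)=(r,Fl_{mf'(r)}(x))$, where $Fl$ is the Reeb flow and $f(r)$ is the Hamiltonian of $\tau$. For a Reeb-invariant metric, the differential of $\tau^m$ is an isometry composed with a map $\id+mA$, where $A$ is bounded and has rank at most one. So the volume of every cube grows at most linearly, and $s_n(\tau^k)=1$ for $k\neq0$ in Theorems \ref{A} and \ref{B}. The bound in the identity component is attained by \cite[Proposition 1]{FS}.

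\subsection{Milnor fibers}
Let $W^{2n}$, $n\ge2$, be the Milnor fiber of any weighted homogeneous polynomial with an isolated singularity. It has a periodic Reeb flow, $c_1(W)=0$ and $H^1_c(W;\R)=0$. It also contains a Lagrangian sphere, so $SH(W;\F_2)\ne0$. Hence every map in the component of $\tau^k$, $k\neq0$, stretches linearly. In \cite{KKL,KK1} the bound $s_n\geq1$ was obtained for particular Brieskorn polynomials.

\subsection{Complements of symplectic hypersurfaces}
Let $(M^{2n},\omega)$, $n\ge2$, be closed and integral, with $c_1(M)$ proportional to $[\omega]$. Let $W$ be the complement of a neighborhood of a Donaldson hypersurface. Then $\partial W$ is a prequantization bundle, $H^1_c(W;\R)=0$, and $c_1(W)$ is torsion, so Theorem \ref{A} applies. The real structure and the restrictions on the degree in \cite{KKL} are not needed. For instance, the theorem covers the complement of a smooth hypersurface of any degree in $\mathbb{C}P^n$. In degree one this is the ball, where $[\tau]$ is trivial and $SH(W)=0$.

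\end{document}
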